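\documentclass[12pt, reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Translative coverings by cylinders and needles]{Translative coverings of space by cylinders and needles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
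We prove that infinite circular cylinders in $\R^d$, with arbitrary prescribed directions and with radii $r_1,r_2,\ldots$, can be translated so as to cover $\R^d$ if and only if $\sum r_i^{d-1}$ diverges. More generally, we determine which sequences of needles permit a translative covering of space, where a needle is a convex set lying within a fixed multiple of its inradius from a line. For bounded sequences, the criterion is that the total volume be infinite. This settles the needle case of an open problem on bounded sequences of convex bodies, and extends a planar theorem of Groemer and of Makai and Pach to every dimension. Finally, for bodies of arbitrary shape, we show that the logarithmic loss in the random covering method can be made independent of their length.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{slab} of width $w$ is the closed region between two parallel hyperplanes at distance $w$. In 1951, Bang \cite{Ban51} solved Tarski's plank problem by showing that if slabs of widths $w_1,w_2,\ldots$ cover a convex body of minimal width $w$, then
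\[
w_1+w_2+\cdots\ge w.
\]
The converse is trivial if the slabs may be rotated, since they can then be stacked. It is a much more delicate matter if their directions are prescribed.

A family $(C_i)$ of subsets of $\R^d$ \emph{permits a translative covering} of a set $X$ if there are vectors $z_i$ such that
\[
X\subseteq\bigcup_i\,(C_i+z_i).
\]
If arbitrary rigid motions are allowed, then we speak of an \emph{isometric covering}. In both cases, comparing volumes gives a necessary condition, and one would like to know when it is sufficient.

\subsection{Coverings by slabs}

Makai and Pach \cite{MP83} proved that strips in the plane permit a translative covering of $\R^2$ whenever their total width is infinite. This was found independently by Erd\H{o}s and Straus, see \cite{KP17}. Makai and Pach conjectured the same for slabs in $\R^d$, see also \cite[\S 3.4]{BMP05}. Groemer \cite{Gro81} showed that the divergence of $\sum w_i^{(d+1)/2}$ suffices, and Kupavskii and Pach came within a logarithm of the conjectured condition.

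\begin{thm}[{\cite[Theorem 1]{KP17}}]\label{KP}
Let $w_1\ge w_2\ge\cdots$ be positive numbers such that
\[
\limsup_{N\to\infty}\frac{w_1+\cdots+w_N}{\log(1/w_N)}>0.
\]
Then any slabs in $\R^d$ of widths $w_1,w_2,\ldots$ permit a translative covering of $\R^d$.
\end{thm}

The logarithm comes from an argument of Rogers \cite{Rog57}. One places the sets at random, or greedily, until the uncovered region is too small to contain a ball of the smallest relevant radius. The planar argument has no such loss, because the strips can be ordered by slope and laid down one against the next. Kupavskii and Pach \cite[\S 5]{KP17} carried this over to slabs whose normals are ordered along the moment curve. An arbitrary set of directions in three or more dimensions has no such order.

\subsection{Coverings by convex bodies}

A sequence of convex bodies is \emph{bounded} if their diameters are bounded. Groemer \cite{Gro76} proved that a bounded sequence permits an isometric covering of $\R^d$ if and only if its total volume is infinite, and Chakerian and Groemer \cite{CG78} treated unbounded sequences. Groemer \cite{Gro79} then showed that a sequence of convex bodies permits an isometric covering of $\R^d$ precisely when it permits a translative covering of almost all of $\R^d$. In the plane, for bounded sequences, the exceptional null set can be removed.

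\begin{thm}[Groemer \cite{Gro82}, Makai--Pach \cite{MP83}]\label{plane}
A bounded sequence of convex bodies in $\R^2$ permits a translative covering of $\R^2$ if and only if its total area is infinite.
\end{thm}

The following is listed as an open problem in the survey of G.~Fejes T\'oth \cite{FT22}. For further background, see \cite[\S 9]{Nas16}.

\begin{prob}\label{problem}
Let $d\ge3$. Does every bounded sequence of convex bodies in $\R^d$ of infinite total volume permit a translative covering of $\R^d$?
\end{prob}

The difficulty comes from bodies that are thin and point in many directions. Slabs, which are thin in just one direction, represent one extreme. In this article we solve the problem at the other extreme, where the bodies are long in just one direction.

\subsection{Results}

Let $d\ge2$. The \emph{inradius} $r(C)$ of a convex set $C\subseteq\R^d$ is the supremum of the radii of the balls contained in $C$. Our first result concerns finite families, and places no restriction on their directions or relative sizes.

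\begin{thm}\label{t1}
There exists $c_1=c_1(d)$ with the following property. If $C_1,\ldots,C_N$ are convex bodies in $\R^d$ of diameter at most $1$, and
\[
\sum_{i=1}^N \diam(C_i)\,r(C_i)^{d-1}\ge c_1,
\]
then they permit a translative covering of $[0,1]^d$.
\end{thm}

For $\kappa\ge1$, a \emph{$\kappa$-needle} is a closed convex set $C$, possibly unbounded, such that $0<r(C)<\infty$ and $C$ lies within distance $\kappa\, r(C)$ of some line.

\begin{example}
Infinite circular cylinders and prolate spheroids are $1$-needles. A box with sides $\ell,w,\ldots,w$, where $\ell\ge w$, is a $\sqrt d$-needle. The minimal width of a planar convex body is at most three times its inradius, so every convex body in $\R^2$ is a $\frac32$-needle.
\end{example}

For needles, we obtain a necessary and sufficient condition. It shows that nothing is lost by forbidding rotations.

\begin{thm}\label{t2}
Let $\kappa\ge1$, and let $C_1,C_2,\ldots$ be $\kappa$-needles in $\R^d$. Then the following are equivalent.
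\begin{enumerate}
\item[(i)] There are translates of $C_1,C_2,\ldots$ that cover every point of $\R^d$ infinitely often.
\item[(ii)] The sequence permits a translative covering of $\R^d$.
\item[(iii)] The sequence permits an isometric covering of $\R^d$.
\item[(iv)] We have
\[
\sum_{i=1}^\infty \min\{1,\diam(C_i)\}\,r(C_i)^{d-1}=\infty.
\]
\end{enumerate}
\end{thm}

The volume of a bounded $\kappa$-needle is comparable to $\diam(C)\,r(C)^{d-1}$, with constants depending on $d$ and $\kappa$. Problem \ref{problem} therefore has an affirmative answer for needles.

\begin{cor}\label{c1}
A bounded sequence of $\kappa$-needles in $\R^d$ permits a translative covering of $\R^d$ if and only if its total volume is infinite.
\end{cor}

The case $d=2$ is Theorem \ref{plane}. Regarding a strip as a neighbourhood of a line, we also see that the theorem on strips holds in every dimension.

\begin{cor}\label{c2}
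For $i\ge 1$, let $T_i$ be the closed $r_i$-neighbourhood of a line in $\R^d$, where $r_i>0$. Then $(T_i)$ permits a translative covering of $\R^d$ if and only if $\sum_i r_i^{d-1}=\infty$.
\end{cor}

\begin{rem}
Applied to cylinders, the method of Theorem \ref{KP} needs the sum $\sum_{i\le N}r_i^{d-1}$ to reach the order of $\log(1/r_N)$. Corollary \ref{c2} allows it to diverge arbitrarily slowly.
\end{rem}

Interpreting the last coordinate as time gives a statement about balls moving with prescribed velocities.

\begin{cor}\label{c3}
Let $n\ge1$, let $(v_i)$ be a bounded sequence in $\R^n$, and let $r_i>0$. Then $\sum_i r_i^n=\infty$ if and only if there exist $x_1,x_2,\ldots\in\R^n$ such that, for every $y\in\R^n$ and every $t\in\R$,
\[
|x_i+tv_i-y|\le r_i\quad\text{for infinitely many } i.
\]
\end{cor}

Indeed, the set $\{(y,t):|y-tv_i|\le r_i\}$ lies within distance $r_i$ of a line, and its inradius is between $r_i/(1+|v_i|)$ and $r_i$, so Theorem \ref{t2} applies.

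Our last result is for bodies of any shape. The random method loses the logarithm of the ratio of length to thickness. We replace length by breadth.

\begin{thm}\label{t3}
There exists $c_2=c_2(d)$ with the following property. Let $0<r\le s$. Let $C_1,\ldots,C_N$ be convex bodies in $\R^d$ of diameter at most $1$, each of which contains a ball of radius $r$ and lies within distance $s$ of some line. If
\[
\sum_{i=1}^N\vol(C_i)\ge c_2\log(2s/r),
\]
then they permit a translative covering of $[0,1]^d$.
\end{thm}

Taking $s=1$ recovers the finite form \cite[Theorem 2]{KP17} of Theorem \ref{KP}, apart from the value of the constant.

Our substitute for ordering by slope is a power diagram whose sites are the directions of the needles. Power diagrams with cells of prescribed volume are classical \cite{AHA98}. We instead control the volume of a neighbourhood of each cell, adjusting the weights monotonically as in the Alexandrov--Pogorelov method for the Monge--Amp\`ere equation, see \cite{OP88}. We also use Minty's observation \cite{Min62} that adding the identity to a monotone map gives an expansion, and the device of sliding paraboloids \cite{Cab97, Sav07}. Related tools from convex analysis appear in G\'asp\'ar's recent solution \cite{Gas26} of Laczkovich's Lipschitz mapping problem. The power diagram requires separated directions. To handle clustered directions and widely differing radii, we combine it with a dyadic stopping-time argument.

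\subsection{Open problems}

We do not decide Problem \ref{problem} for arbitrary bodies, nor the conjecture of Makai and Pach on slabs. It would be interesting to know whether the volume criterion can hold for a class of bodies that is closed under similarities and does not consist of $\kappa$-needles for any fixed $\kappa$. One may also ask about neighbourhoods of $k$-dimensional affine subspaces, for $2\le k\le d-2$.

\subsection*{Notation}
We put $n=d-1$ and identify $\R^d$ with $\R^n\times\R$. Lebesgue measure is denoted by $\vol(\cdot)$ in $\R^d$ and by $|\cdot|$ in $\R^n$. For a vector $x$, we write $|x|$ for its Euclidean norm. The closed balls of radius $\rho$ about the origin in $\R^n$ and $\R^d$ are $B(\rho)$ and $B^d(\rho)$, respectively. A convex body is a compact convex set with non-empty interior. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $d$. Families of sets are indexed, so repetitions are allowed, and we only combine families whose index sets are disjoint.

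\section{Preliminaries}

\subsection{Prisms and bundles}

For $K\subseteq\R^n$ and $u\in\R^n$, define the \emph{prism}
\[
P(K,u)=\{(x-tu,t): x\in K,\ 0<t\le1\}.
\]
We call $u$ its \emph{direction}. The direction can be changed at the cost of enlarging the base:
\begin{equation}\label{tilt}
P(K,u)\subseteq P(K+B(\rho),v)\qquad\text{if } |u-v|\le\rho.
\end{equation}

A \emph{dyadic cube} is a set $2^j(z+[0,1)^n)$ with $j\in\mathbb Z$ and $z\in\mathbb Z^n$. Any two are nested or disjoint. We write $u_Q$, $\ell_Q$ and $\delta_Q=\sqrt n\,\ell_Q$ for the centre, side length and diameter of a dyadic cube $Q$, and we put $Q_0=[0,1)^n$. Fix a power of two $b\ge2\sqrt n$, and let $Q^+$ be the dyadic cube of side length $b\,\ell_Q$ that contains $Q$.

Let $Q$ be a dyadic cube and let $m>0$. A finite family of subsets of $\R^d$ is a \emph{$Q$-bundle of mass $m$} if it permits a translative covering of $P(K,u_Q)$ for every compact convex set $K\subseteq\R^n$ such that
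\[
|K+B(\delta_Q)|\le m.
\]
The translations may depend on $K$. Thus, a bundle behaves like a single prism whose base can be given any convex shape. A $Q$-bundle of mass $m$ is also a $Q$-bundle of any smaller mass.

\subsection{Auxiliary results}

The next lemma is the heart of the argument. It combines bundles with separated directions, and loses no mass.

\begin{lemma}\label{fan}
Let $Q_1,\ldots,Q_N$ be pairwise disjoint dyadic cubes contained in a dyadic cube $Q$. For each $i$, let $\cF_i$ be a $Q_i$-bundle of mass $m_i$. Then $\cF_1\cup\cdots\cup\cF_N$ is a $Q^+$-bundle of mass $m=m_1+\cdots+m_N$.
\end{lemma}

\begin{proof}
Write $u_i,\ell_i,\delta_i$ for the centre, side length and diameter of $Q_i$, and put $\delta=\delta_Q$ and $v=u_{Q^+}$. Let $K$ be a non-empty compact convex set with $|K+B(b\delta)|\le m$, and consider the convex body
\[
\Omega=K+B(b\delta/2).
\]
For $a=(a_1,\ldots,a_N)\in\R^N$, define the compact convex cells
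\[
K_i(a)=\{x\in\Omega:\langle u_i,x\rangle+a_i\ge\langle u_j,x\rangle+a_j\text{ for all }j\}.
\]

\medskip
\noindent\textbf{Step 1.} We claim that, for every $a$,
\begin{equation}\label{budget}
\sum_{i=1}^N|K_i(a)+B(\delta_i)|\le m.
\end{equation}
Let $i\ne j$, $x\in K_i(a)$ and $y\in K_j(a)$. Adding the defining inequalities gives $\langle x-y,u_i-u_j\rangle\ge0$. The open balls inscribed in $Q_i$ and $Q_j$ are disjoint, so $|u_i-u_j|\ge(\ell_i+\ell_j)/2$. Hence
\[
|x-y+2\sqrt n\,(u_i-u_j)|\ge2\sqrt n\,|u_i-u_j|\ge\delta_i+\delta_j.
\]
It follows that the convex sets
\[
L_i=K_i(a)+2\sqrt n\,(u_i-u_Q)+B(\delta_i)
\]
have pairwise disjoint interiors. The open ball inscribed in $Q_i$ lies in $Q$, so
\[
2\sqrt n\,|u_i-u_Q|+\delta_i=2\sqrt n\,\big(|u_i-u_Q|+\ell_i/2\big)\le\sqrt n\,\delta\le b\delta/2.
\]
Therefore $L_i\subseteq K+B(b\delta)$ for all $i$, which proves \eqref{budget}.

\medskip
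\noindent\textbf{Step 2.} Call an index $i$ \emph{overloaded} at $a$ if $K_i(a)$ has non-empty interior and $|K_i(a)+B(\delta_i)|>m_i$. We claim that there is a vector $a$ at which no index is overloaded.

First, being overloaded is an open condition on $a$. Indeed, let $i$ be overloaded at $a$. Shrinking $K_i(a)$ slightly towards an interior point gives a convex body $K'$ in its interior with $|K'+B(\delta_i)|>m_i$. As the $u_j$ are distinct, the inequalities with $j\ne i$ that define $K_i(a)$ are strict on the compact set $K'$. Hence $K'\subseteq K_i(a')$ for all $a'$ near $a$.

It follows that
\[
W=\{a\in\R^N: a_1=0,\text{ and no } i\ge2\text{ is overloaded at }a\}
\]
is closed. It is non-empty, since $K_2(a),\ldots,K_N(a)$ are empty when $a_1=0$ and the other coordinates are very negative. Suppose, for a contradiction, that the index $1$ is overloaded at every $a\in W$. Then $K_1(a)\ne\emptyset$, so
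\[
a_i\le\max_{x\in\Omega}\,\langle u_1-u_i,x\rangle\qquad(a\in W,\ 1\le i\le N).
\]
Consequently, the sum of the coordinates attains its maximum over $W$ at some point $a$.

Let $i\ge2$ and $\eps>0$, and let $a^\eps$ be obtained from $a$ by adding $\eps$ to $a_i$. Then $a^\eps\notin W$. For $j\ne i$ we have $K_j(a^\eps)\subseteq K_j(a)$, so $i$ must be overloaded at $a^\eps$. As $\eps$ decreases to $0$, the non-empty compact sets $K_i(a^\eps)$ decrease to $K_i(a)$. By compactness, the sets $K_i(a^\eps)+B(\delta_i)$ decrease to $K_i(a)+B(\delta_i)$. Therefore
\[
|K_i(a)+B(\delta_i)|\ge m_i\qquad(2\le i\le N).
\]
As the index $1$ is overloaded at $a$, this contradicts \eqref{budget}.

\medskip
\noindent\textbf{Step 3.} Fix $a$ at which no index is overloaded, and let $I$ be the set of $i$ for which $K_i(a)$ has non-empty interior. For $i\in I$, the family $\cF_i$ permits a translative covering of $P(K_i(a),u_i)$. It remains to show that
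\[
P(K,v)\subseteq\bigcup_{i\in I}P(K_i(a),u_i).
\]
Let $y\in K$ and $0<t\le1$. For $1\le j\le N$, the function
\[
g_j(x)=\tfrac12|x-y|^2-t\big(\langle u_j-v,x\rangle+a_j\big)
\]
has the unique minimiser $x_j=y+t(u_j-v)$. These points are distinct, and they lie in $\Omega$ because $|u_j-v|\le b\delta/2$. Choose $i$ for which $g_i(x_i)$ is least. For $j\ne i$ we have $g_j(x_i)>g_j(x_j)\ge g_i(x_i)$, and so
\[
\langle u_i,x_i\rangle+a_i>\langle u_j,x_i\rangle+a_j.
\]
Thus $K_i(a)$ contains a neighbourhood of $x_i$ in the convex body $\Omega$, whence $i\in I$. Finally,
\[
(y-tv,t)=(x_i-tu_i,t)\in P(K_i(a),u_i).\qedhere
\]
\end{proof}

\begin{cor}\label{solid}
In the setting of Lemma \ref{fan}, suppose that $m\ge(2b^2)^n|Q|$, and let $u\in Q$. Then $\cF_1\cup\cdots\cup\cF_N$ permits a translative covering of $P([0,\ell_Q]^n,u)$.
\end{cor}

\begin{proof}
By \eqref{tilt}, this prism lies in $P(K,u_{Q^+})$, where $K=[0,\ell_Q]^n+B(b\delta_Q/2)$. The set $K+B(b\delta_Q)$ lies in a cube of side length $(1+3b\sqrt n)\ell_Q\le2b^2\ell_Q$, so its measure is at most $m$.
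\end{proof}

Bundles with the same direction can also be combined. Here some mass is lost, but the proportion is small if the total mass is much larger than $|Q|$.

\begin{lemma}\label{glue}
Let $\cF_1,\ldots,\cF_J$ be $Q$-bundles of masses $m_1,\ldots,m_J$, and put
\[
M=m_1+\cdots+m_J,\qquad\eta=2n\,\delta_Q\,M^{1-1/n}.
\]
If $J\eta<M$, then $\cF_1\cup\cdots\cup\cF_J$ is a $Q$-bundle of mass $M-J\eta$.
\end{lemma}

\begin{proof}
Let $K$ be a non-empty compact convex set such that $L=K+B(\delta_Q)$ satisfies $|L|\le M-J\eta$. Choose $p,q\in L$ with $|p-q|=\diam(L)$, and note that $|p-q|\ge|L|^{1/n}$. Suppose that a section of $L$ orthogonal to $p-q$ has $(n-1)$-dimensional measure $\sigma$. The two cones over this section with apexes $p$ and $q$ lie in $L$, so $\sigma|p-q|/n\le|L|$. Therefore
\begin{equation}\label{section}
\sigma\le n|L|^{1-1/n}\le nM^{1-1/n}.
\end{equation}
When $n=1$, a section is a point and $\sigma=1$.

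We have $|L|\le\sum_j\max\{m_j-\eta,0\}$. We can thus cover $L$ by closed slabs $H_j$ orthogonal to $p-q$, one for each $j$ with $m_j>\eta$, such that $|L\cap H_j|\le m_j-\eta$. The set $(K\cap H_j)+B(\delta_Q)$ lies in $L$ and within distance $\delta_Q$ of $H_j$. By \eqref{section}, its measure is at most $|L\cap H_j|+\eta\le m_j$. Hence $\cF_j$ permits a translative covering of $P(K\cap H_j,u_Q)$, and the union of these prisms is $P(K,u_Q)$.
\end{proof}

The following form of the argument of Rogers \cite{Rog57}, see also \cite[\S 4]{KP17}, is needed only for Theorem \ref{t3}.

\begin{lemma}\label{random}
Let $0<\eps\le1/4$ and $R\ge1$. Let $G_1,\ldots,G_N$ be convex bodies with $B^d(\eps)\subseteq G_i\subseteq B^d(R)$. If $\sum_i\vol(G_i)\ge c\log(1/\eps)$, where $c=c(d,R)$ is sufficiently large, then they permit a translative covering of $[0,1]^d$.
\end{lemma}

\begin{proof}
Choose $z_1,\ldots,z_N$ independently and uniformly from $[-1-R,2+R]^d$. A given point of $[-1,2]^d$ lies in $z_i+\frac12G_i$ with probability $(6+4R)^{-d}\vol(G_i)$. For some outcome, the part of $[-1,2]^d$ outside all of these sets therefore has volume at most
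\[
3^d\exp\Big(-(6+4R)^{-d}\sum_i\vol(G_i)\Big)<\vol\big(B^d(\eps/2)\big).
\]
Every point of $[0,1]^d$ then lies in $z_i+\frac12G_i+B^d(\eps/2)\subseteq z_i+G_i$ for some $i$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We use the constants
\[
\Lambda=2b^n,\qquad\gamma=4n^{3/2}b^{n+1},\qquad A=2\Lambda(2b^2)^n.
\]
Fix an integer $\theta_0\ge(2\gamma)^n$ depending only on $d$, and put $\theta_k=\Lambda^k\theta_0$ for $k\ge1$. Note that $\theta_0\ge(2b^2)^n$.

\subsection{Layers}

Let $\cQ$ be a finite collection of pairwise disjoint dyadic cubes, each meeting $Q_0$. Suppose that a family of sets contains disjoint subfamilies $\cF_Q$, for $Q\in\cQ$, such that $\cF_Q$ is a $Q$-bundle of mass
\[
m_Q\ge\theta|Q|.
\]
Then we call the family a \emph{$\theta$-layer of mass} $\sum_{Q\in\cQ}m_Q$. We allow $\cQ$ to be empty.

\begin{lemma}\label{merge}
Let $\theta\ge(2\gamma)^n$. The union of two $\theta$-layers of masses $M$ and $M'$ is a $(\theta/\Lambda)$-layer of mass $(1-\gamma\theta^{-1/n})(M+M')$.
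\end{lemma}

\begin{proof}
Consider the cubes $Q^+$, as $Q$ runs over the cubes of both layers, and let $\cR$ be the collection of those that are maximal under inclusion. These are pairwise disjoint and meet $Q_0$. Each cube $Q$ of either layer lies in a unique $R\in\cR$, and then $\ell_Q\le\ell_R/b$.

Fix $R\in\cR$, and let $M_R$ be the total mass of the bundles whose cubes lie in $R$. As $R=Q^+$ for one of these cubes, we have
\begin{equation}\label{dense}
M_R\ge\theta b^{-n}|R|.
\end{equation}
There are $b^n$ dyadic cubes $S$ with $S^+=R$, and each cube of either layer that lies in $R$ lies in one of them. Apply Lemma \ref{fan} inside each $S$, to each layer separately. This produces at most $2b^n$ many $R$-bundles, of total mass $M_R$. By Lemma \ref{glue}, they combine into a single $R$-bundle. By \eqref{dense}, the loss of mass is at most
\[
2b^n\cdot2n^{3/2}\ell_R\,M_R^{1-1/n}\le\gamma\theta^{-1/n}M_R\le M_R/2.
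\]
We obtain an $R$-bundle of mass $(1-\gamma\theta^{-1/n})M_R\ge\theta|R|/\Lambda$. Summing over $R\in\cR$ completes the proof.
\end{proof}

\subsection{The stopping-time argument}

We now drop the requirement that the cubes be disjoint.

\begin{pro}\label{main}
Let $(Q_i)_{i\in I}$ be a finite family of dyadic subcubes of $Q_0$, not necessarily distinct, such that
\[
\sum_{i\in I}|Q_i|\ge6\Lambda\theta_0.
\]
For $i\in I$, let $\cF_i$ be a $Q_i$-bundle of mass $A|Q_i|$. Then $\bigcup_{i\in I}\cF_i$ permits a translative covering of $(0,1]^d$.
\end{pro}

\begin{proof}
We proceed in three stages.

\medskip
\noindent\textbf{Stage 1: sorting by density.} For $J\subseteq I$ and a dyadic cube $Q\subseteq Q_0$, put
\[
\mu_J(Q)=\sum_{i\in J:\,Q_i\subseteq Q}|Q_i|.
\]
We construct sets $I=I_{k^*}\supseteq\cdots\supseteq I_1\supseteq I_0$ such that
\begin{equation}\label{packing}
\mu_{I_k}(Q)\le2\theta_{k+1}|Q|\qquad\text{for all dyadic } Q\subseteq Q_0.
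\end{equation}
As $I$ is finite, this holds for $I_{k^*}=I$ if $k^*$ is large enough. Given $I_k$ with $k\ge1$, let $\cS_k$ be the collection of maximal dyadic cubes $S\subseteq Q_0$ for which
\begin{equation}\label{heavy}
\mu_{I_k}(S)>2\theta_k|S|.
\end{equation}
This is a finite collection of pairwise disjoint cubes. Let $J_k$ be the set of $i\in I_k$ such that $Q_i$ lies in a member of $\cS_k$, and put $I_{k-1}=I_k\setminus J_k$. If $Q$ lies in a member of $\cS_k$, then $\mu_{I_{k-1}}(Q)=0$. Otherwise $\mu_{I_{k-1}}(Q)\le\mu_{I_k}(Q)\le2\theta_k|Q|$. Thus \eqref{packing} holds for $k-1$.

Taking $k=0$ and $Q=Q_0$ in \eqref{packing}, we find that
\begin{equation}\label{total}
\sum_{k=1}^{k^*}\sum_{i\in J_k}|Q_i|\ge6\Lambda\theta_0-2\theta_1=4\Lambda\theta_0.
\end{equation}

\medskip
\noindent\textbf{Stage 2: forming layers.} Fix $k\ge1$ and $S\in\cS_k$, and start with the indices $i\in J_k$ for which $Q_i\subseteq S$. We perform the following operation $\theta_k$ times. Among the cubes of the remaining indices, take those that are maximal under inclusion, choose one index for each, and remove the chosen indices as a \emph{group}.

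The cubes of a group are pairwise disjoint, so their total measure is at most $|S|$. By \eqref{heavy}, the sum of $|Q_i|$ over the remaining indices exceeds $\theta_k|S|$ before each operation. Applying \eqref{packing} to each of the maximal cubes, we see that the cubes of each group have total measure at least
\[
\frac{\theta_k|S|}{2\theta_{k+1}}=\frac{|S|}{2\Lambda}.
\]
The bundles of a group therefore have total mass at least $(2b^2)^n|S|$. By Corollary \ref{solid}, each group permits a translative covering of $P([0,\ell_S]^n,u_S)$.

Let $K$ be a compact convex set with $|K+B(\delta_S)|\le\theta_k|S|$. The dyadic cubes of side length $\ell_S$ that meet $K$ lie in $K+B(\delta_S)$, so there are at most $\theta_k$ of them. Assigning one group to each, we cover $P(K,u_S)$. Hence the groups together form an $S$-bundle of mass $\theta_k|S|$.

It follows that $\bigcup_{i\in J_k}\cF_i$ is a $\theta_k$-layer of mass
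\[
M_k=\sum_{S\in\cS_k}\theta_k|S|\ge\frac1{2\Lambda}\sum_{i\in J_k}|Q_i|,
\]
where we have used \eqref{packing} once more. By \eqref{total}, we have $\sum_kM_k\ge2\theta_0$.

\medskip
\noindent\textbf{Stage 3: merging the layers.} We merge in order of decreasing density, starting from the empty layer. If the layers with index greater than $k$ have been combined into a $\theta_k$-layer, then Lemma \ref{merge} combines this with the $k$th layer to give a $\theta_{k-1}$-layer. As $\Lambda^{1/n}\ge2$, the proportion of mass lost at this step is
\[
\gamma\theta_k^{-1/n}\le2^{-k-1}.
\]
These proportions sum to at most $1/2$, so we finish with a $\theta_0$-layer of mass $M\ge\theta_0$.

If all cubes of this layer lie in $Q_0$, then put $Q=Q_0$. Otherwise one of them contains $Q_0$. It is then the only cube of the layer, and we call it $Q$. In either case, the cubes of the layer lie in $Q$, and
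\[
0\in Q,\qquad\ell_Q\ge1,\qquad M\ge\theta_0|Q|\ge(2b^2)^n|Q|.
\]
Corollary \ref{solid} gives a translative covering of $P([0,1]^n,0)\supseteq(0,1]^d$.
\end{proof}

Next, we pass to prisms of different lengths.

\begin{pro}\label{prisms}
For $1\le i\le N$, let
\[
h_i\in\{1,\tfrac12,\tfrac14,\ldots\},\qquad0<\rho_i\le2\sqrt d,\qquad u_i\in[0,1]^n.
\]
If $\sum_ih_i^d\rho_i^n$ is sufficiently large in terms of $d$, then the dilated prisms $h_iP(B(\rho_i),u_i)$ permit a translative covering of $(0,1]^d$.
\end{pro}

\begin{proof}
As $A\ge2\sqrt d$, we can choose a dyadic cube $Q_i\subseteq Q_0$ whose closure contains $u_i$ and whose side length $\ell_i$ satisfies
\[
\frac{\rho_i}{4A}<\ell_i\le\frac{\rho_i}{2A}.
\]
We claim that the single set $P(B(\rho_i),u_i)$ is a $Q_i$-bundle of mass $A|Q_i|$. Let $K$ be a non-empty compact convex set with $|K+B(\delta_{Q_i})|\le A\ell_i^n$. The set $K+B(\delta_{Q_i})$ contains a box with sides $\diam(K),\ell_i,\ldots,\ell_i$, so $\diam(K)\le A\ell_i$. Hence $K+B(\delta_{Q_i}/2)$ lies in a ball of radius $2A\ell_i\le\rho_i$. By \eqref{tilt}, a translate of $P(B(\rho_i),u_i)$ contains $P(K,u_{Q_i})$, as claimed.

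For each $h$, we can select from $\{i:h_i=h\}$ at least
\[
\frac1{6\Lambda\theta_0+1}\sum_{i:\,h_i=h}|Q_i|-1
\]
disjoint sets of indices, each having $\sum|Q_i|\ge6\Lambda\theta_0$. By Proposition \ref{main} and scaling, each of these yields a translative covering of $(0,h]^d$. Since $|Q_i|\gg\rho_i^n$ and $\sum_hh^d\le2$, the cubes so obtained have total volume at least $1$.

Their side lengths are powers of two. Place them in $(0,1]^d$ in order of decreasing size, each on an unoccupied cell of the grid of its own side length. Such a cell exists for as long as $(0,1]^d$ is not covered, so the process ends with a covering.
\end{proof}

\subsection{From convex bodies to prisms}

\begin{lemma}\label{inscribe}
Let $C\subseteq\R^d$ be a convex body of diameter $\Delta\le1$, and let $h$ be the power of two with
\[
\frac\Delta{8\sqrt d}<h\le\frac\Delta{4\sqrt d}.
\]
After a signed permutation of the coordinates, there exist $z\in C$ and $u\in[0,1]^n$ such that
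\[
z+hP\big(B(r(C)/(2h)),u\big)\subseteq C.
\]
Moreover, if $C$ lies within distance $s$ of some line, then it lies within distance $\min\{10s,\Delta\}$ of the line $z+\R(-u,1)$.
\end{lemma}

\begin{proof}
Let $z$ be the centre of a largest ball in $C$, and choose $p\in C$ with $|p-z|\ge\Delta/2$. By convexity, $C$ contains the $(r(C)/2)$-neighbourhood of the segment from $z$ to $(z+p)/2$. After a signed permutation of the coordinates, we have $(p-z)/2=\tau(-u,1)$ with $u\in[0,1]^n$ and $\tau\ge\Delta/(4\sqrt d)\ge h$. This gives the inclusion.

For the last assertion, the bound $\Delta$ is clear, so we may assume that $\Delta>8s$. Let $\pi$ be the orthogonal projection onto the given line. Then $|\pi p-\pi z|\ge\Delta/2-2s\ge\Delta/4$. For $q\in C$, we therefore have $\pi q-\pi z=\lambda(\pi p-\pi z)$ with $|\lambda|\le4$, and so
\[
|q-z-\lambda(p-z)|\le2s+2s|\lambda|\le10s.\qedhere
\]
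\end{proof}

We can now prove Theorem \ref{t1}. Signed permutations of the coordinates map $[0,1]^d$ to translates of itself, and there are $2^dd!$ of them. Passing to a subfamily, we may thus assume that Lemma \ref{inscribe} applies to every $C_i$ in the same coordinates. Then $C_i$ contains a translate of $h_iP(B(\rho_i),u_i)$, where
\[
\rho_i=\frac{r(C_i)}{2h_i}\le2\sqrt d,\qquad h_i^d\rho_i^n\gg\diam(C_i)\,r(C_i)^{d-1}.
\]
If $c_1$ is large enough, then Proposition \ref{prisms} provides translates of the $C_i$ that cover $(0,1]^d$. Their union is closed, so it contains $[0,1]^d$. \qed

\section{Proof of Theorem \ref{t2}}

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are trivial. Put
\[
r_i=r(C_i),\qquad\lambda_i=\min\{1,\diam(C_i)\}.
\]

\subsection{Convergence part}

Suppose that $\sum_i\lambda_ir_i^{d-1}<\infty$. Let $C_i'$ be congruent to $C_i$, and let $R\ge1$. The set $C_i'\cap B^d(R)$ has diameter at most $2R\lambda_i$, and lies within distance $\kappa r_i$ of a line. Hence
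\[
\sum_i\vol\big(C_i'\cap B^d(R)\big)\ll R\,\kappa^{d-1}\sum_i\lambda_ir_i^{d-1}.
\]
As $d\ge2$, the left-hand side is less than $\vol(B^d(R))$ for large $R$. Thus (iii) implies (iv).

\subsection{Divergence part}

Suppose that $\sum_i\lambda_ir_i^{d-1}=\infty$. Let $z_i$ be the centre of a ball of radius $r_i/2$ in $C_i$, and put
\[
C_i^*=C_i\cap\big(z_i+B^d(1/2)\big).
\]
This is a convex body of diameter at most $1$. As $C_i$ contains a segment of length $\lambda_i/3$ starting at $z_i$, we have
\[
\diam(C_i^*)\ge\lambda_i/3,\qquad r(C_i^*)\ge\min\{1,r_i\}/2.
\]
If $r_i>1$ then $\lambda_i=1$, so in all cases
\[
\diam(C_i^*)\,r(C_i^*)^{d-1}\gg\min\{1,\lambda_ir_i^{d-1}\}.
\]
The sum of these quantities diverges. We can therefore split the sequence $(C_i^*)$ into infinitely many finite blocks, each satisfying the hypothesis of Theorem \ref{t1}. List the cubes $z+[0,1]^d$, for $z\in\mathbb Z^d$, in such a way that each appears infinitely often, and use the $j$th block to cover the $j$th cube. This proves (i). \qed

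\section{Proof of Theorem \ref{t3}}

We use random coverings to assemble nearly parallel bodies into prisms, and then apply Proposition \ref{prisms}. As before, we may assume that Lemma \ref{inscribe} applies to every $C_i$ in the same coordinates, with parameters $z_i,u_i,h_i$. Put $\eps=r/(4s)$.

For each $h\in\{1,\frac12,\frac14,\ldots\}$, put $\sigma_h=\min\{s,h\}$, and partition $[0,1]^n$ into $O((h/\sigma_h)^n)$ cells of diameter at most $\sigma_h/h$. A \emph{class} consists of the bodies for which $h_i$ has a given value $h$ and $u_i$ lies in a given cell of the corresponding partition.

Fix a class and a point $u$ of its cell. Write $\sigma=\sigma_h$, and consider the linear map
\[
\Phi(y,t)=\Big(\frac{y+tu}\sigma,\frac th\Big),
\]
which has determinant $(h\sigma^n)^{-1}$. Let $C_i$ belong to the class. By Lemma \ref{inscribe}, every $(y,t)\in C_i-z_i$ satisfies $|t|\ll h$ and $|y+tu_i|\ll\sigma$. As $|u-u_i|\le\sigma/h$, the body $\Phi(C_i-z_i)$ has diameter $O(1)$. By the same lemma, it contains
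\[
\{(x+tw_i,t):|x|\le r/(2\sigma),\ 0<t\le1\},\qquad\text{where } w_i=h(u-u_i)/\sigma.
\]
Since $|w_i|\le1$ and $\sigma\le s$, this set contains the ball of radius $\eps$ centred at $(w_i/2,1/2)$.

Put $V_h=c\,h\sigma_h^n\log(1/\eps)$, where $c=c(d)$ is large. By Lemma \ref{random}, any bodies of the class whose total volume is at least $V_h$ permit a translative covering of $\Phi^{-1}([0,1]^d)$, and hence of
\[
hP(B(\rho),u),\qquad\rho=\frac{\sigma_h}{2h}\le\frac12.
\]
Each body of the class has volume at most $V_h$. A class of total volume $V$ thus yields at least $V/(2V_h)-1$ such prisms, from disjoint subfamilies, and each has $h^d\rho^n=2^{-n}h\sigma_h^n$. Summing over all classes, the total of $h^d\rho^n$ over the prisms obtained is at least
\[
\frac{1}{2^{n+1}c\log(1/\eps)}\sum_i\vol(C_i)-O\Big(\sum_hh^d\Big).
\]
The error term is $O(1)$, and $\log(1/\eps)\le2\log(2s/r)$. If $c_2$ is large enough, then Proposition \ref{prisms} applies to these prisms. The resulting translates of the $C_i$ cover $(0,1]^d$, and therefore $[0,1]^d$. \qed

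\end{document}
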